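\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eqw}{\mathrel{=_{w}}}
\newcommand{\neqw}{\mathrel{\neq_{w}}}
\newcommand{\tow}{\mathrel{\rightarrow_{w}}}
\newcommand{\ev}{\mathsf{eval}}
\newcommand{\ap}{\mathsf{app}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Nat}{\mathbb{N}}

\begin{document}

\title[Bluebirds, mockingbirds and a counter]{A short proof that bluebirds
and mockingbirds yield no fixed-point combinator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider combinatory logic with the rules $Bxyz \to_{w} x(yz)$,
$Mx \to_{w} xx$ and $Ix \to_{w} x$.
Answering a question of Smullyan, Imamura showed that $Yx$ is not weakly
equivalent to $x^{r}(Yx)$ whenever $r \geq 1$ and $x$ does not occur in $Y$.
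We give a short, self-contained proof of this theorem.
We evaluate a term by value, count the occurrences of $x$ that are read or
copied, and stop as soon as a term with more than $n$ of them is about to be
duplicated.
Weakly equivalent terms have the same count for all large $n$, a leading $x$
raises the count by one, and the count of $Yx$ is finite.
The theorem follows at once.
\end{abstract}

\maketitle

\section*{Introduction}

In 1985, Smullyan~\cite{Smu85} raised the following question about the
bluebird $B$ and the mockingbird $M$, whose rules are
\[
Bxyz \tow x(yz), \qquad Mx \tow xx.
\]
Is some combination $Y$ of them a fixed-point combinator, in the sense that
$Yx \eqw x(Yx)$ for a variable $x$?
The question became Problem~4 of the TLCA list~\cite{TLCA}.

Two examples show how narrowly such a $Y$ fails to exist.
The term $M(BxM)$ is a fixed point of $x$, but it is not of the form $Yx$.
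Statman's term $T := BM(B(BM)B)$ is closed, and $Tx$ has reducts
$x(x(\cdots(xR)\cdots))$ with arbitrarily many leading
$x$'s~\cite{Sta93,Sta11}.
Hence B\"ohm trees do not tell $Tx$ from $x(Tx)$.

McCune and Wos~\cite{MW91} and Statman~\cite{Sta93} ruled out the stronger
property $Yx \tow^{\ast} x(Yx)$.
The question itself was answered by Imamura~\cite{Ima26a}, who proved that,
even with the identity $I$ added to the basis,
\[
Yx \neqw x^{r}(Yx) \qquad (Y \text{ $x$--free},\ r \geq 1).
\]
That proof assigns to a term either its normal form or an infinite sequence
of pairs of integers, taken modulo tail equivalence.
It appeals to confluence and uniform normalisation, makes these objects into
an algebra with the help of shift operators, and analyses the shape of the
leftmost-innermost reducts of $Yx$.
The sequel~\cite{Ima26b} works with the same invariant, and shows that finite
models cannot replace it: every finite $BM$--algebra has a fixed-point
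element.

Our aim is to prove the same theorem by counting.
For each $n \in \Nat$ we define one number
$\cost_{n}(u) \in \Nat \cup \{\infty\}$, and we check three facts:
\begin{enumerate}
\item if $u \eqw v$, then $\cost_{n}(u) = \cost_{n}(v)$ for all large $n$;
\item $\cost_{n}(xu) = 1 + \cost_{n}(u)$;
\item $\cost_{n}(Yx) < \infty$ if $Y$ is $x$--free.
\end{enumerate}
A conversion $Yx \eqw x^{r}(Yx)$ would then make a natural number equal to
itself plus $r$.
The argument uses no result of rewriting theory, and not even the notion of a
normal form.

We owe three ingredients to~\cite{Ima26a}: following the occurrences of $x$
under leftmost-innermost evaluation, checking invariance compositionally, and
the observation that the arguments duplicated in the evaluation of $Yx$
contain more and more $x$'s (Lemma~3.3 there).
The new ingredients are the cost and the cut-off $n$.
They rest on the remark that copying an evaluated term produces exactly as
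many $x$'s as evaluating it a second time.
They turn the growth of the arguments into the finiteness of a sum, so that
there are no infinite sequences to compare, and terminating and diverging
terms are covered by the same inequality.
The evaluator is the usual eval/apply interpreter, which goes back to
McCarthy~\cite{McC60}; in this form the growth can be read off from a single
argument of a single procedure.
Counts taken during evaluation were used earlier to separate fixed-point
combinators, in the clocked B\"ohm trees of Endrullis, Hendriks and
Klop~\cite{EHK10}.

Section~\ref{sec:preliminaries} fixes notation.
Section~\ref{sec:invariant} defines the cost and proves (1) and (2).
Section~\ref{sec:main} proves (3) and the theorem.
Section~\ref{sec:examples} computes the costs of the two examples above, and
Section~\ref{sec:conclusion} comments on the scope of the argument.

\section{Preliminaries}\label{sec:preliminaries}

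\subsection{Terms}

An \emph{atom} is a variable or one of the constants $B$, $M$, $I$.
\emph{Terms} are built from atoms by application, which associates to the
left.
One variable $x$ is fixed throughout, and $|u|$ denotes the number of
occurrences of $x$ in $u$.
A term $u$ is \emph{$x$--free} if $|u| = 0$, and it \emph{ends in $x$} if its
rightmost atom is $x$.
We write $x^{0}u := u$ and $x^{r+1}u := x(x^{r}u)$.

\subsection{Weak reduction}

For all terms $s,t,u$, the \emph{redexes} $Bstu$, $Ms$ and $Is$ have the
\emph{contracta} $s(tu)$, $ss$ and $s$, respectively.
A step $\tow$ replaces one occurrence of a redex by its contractum.
\emph{Weak equivalence} $\eqw$ is the equivalence relation generated by
$\tow$.

\section{An invariant}\label{sec:invariant}

\subsection{Costs}

\begin{defi}[Evaluator]
Let $n \in \Nat$.
The following two deterministic recursive procedures take terms as arguments
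and make payments as they run.

\smallskip\noindent
The procedure $\ev(u)$:
\begin{enumerate}
\item[(E1)] If $u$ is an atom, pay $|u|$ and return $u$.
\item[(E2)] If $u = st$, compute $a := \ev(s)$, then $b := \ev(t)$, and
return $\ap(a,b)$.
\end{enumerate}
The procedure $\ap(a,b)$:
\begin{enumerate}
\item[(A1)] If $a = I$, return $b$.
\item[(A2)] If $a = Bcd$, compute $e := \ap(d,b)$ and return $\ap(c,e)$.
\item[(A3)] If $a = M$, abort the entire computation in case $|b| > n$.
In case $|b| \leq n$, pay $|b|$ and return $\ap(b,b)$.
\item[(A4)] For every other $a$, return the term $ab$.
\end{enumerate}
\end{defi}

A computation may return a term, be aborted, or run forever.
In the last two cases we say that it \emph{does not return}.

\begin{defi}[Cost]
The \emph{cost} $\cost_{n}(u) \in \Nat \cup \{\infty\}$ is the sum of all
payments made during the computation of $\ev(u)$, whether or not it returns.
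\end{defi}

The computation of $\ev(xu)$ pays $1$ and then runs $\ev(u)$.
If the latter returns $b$, the final call $\ap(x,b)$ falls under (A4) and
pays nothing.
Hence
\begin{equation}\label{eq:shift}
\cost_{n}(xu) = 1 + \cost_{n}(u).
\end{equation}

\begin{lem}\label{lem:value}
If $\ev(u)$ returns $v$, then $\cost_{n}(u) = |v|$.
\end{lem}

\begin{proof}
We first show, by induction on the length of the computation, that a call
$\ap(a,b)$ returning $v$ pays $|v|-|a|-|b|$ in total.
Under (A1) and (A4) this number is $0$.
Under (A2) the total is $(|e|-|d|-|b|) + (|v|-|c|-|e|)$, where
$|a| = |c|+|d|$.
Under (A3) it is $|b| + (|v|-2|b|)$, where $|a| = 0$.
The lemma now follows by induction on $u$: clause (E1) pays $|u|$, and clause
(E2) pays $|a| + |b| + (|v|-|a|-|b|)$.
\end{proof}

\subsection{Invariance of costs}

\begin{thm}[Invariance]\label{thm:invariance}
If $u \eqw v$, then $\cost_{n}(u) = \cost_{n}(v)$ for all sufficiently
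large~$n$.
\end{thm}

\begin{proof}
Write $u \approx_{n} v$ if $\cost_{n}(u) = \cost_{n}(v)$ and the computations
$\ev(u)$ and $\ev(v)$ either return the same term or both do not return.
This is an equivalence relation.
It is compatible with application, because by (E2) the cost and result of
$\ev(st)$ depend only on the costs and results of $\ev(s)$ and $\ev(t)$.
A conversion has finitely many steps, so it suffices to show that each redex
is $\approx_{n}$--equivalent to its contractum for all large $n$.
\begin{enumerate}
\item \emph{$Is$ and $s$.}
The computation $\ev(Is)$ runs $\ev(s)$ and hands on its result, if any,
with no other cost.

\item \emph{$Bstu$ and $s(tu)$.}
Both computations run $\ev(s)$, $\ev(t)$ and $\ev(u)$ in this order, for as
long as these return.
If they return $a$, $b$ and $c$, both continue with $\ap(a,\ap(b,c))$.
The only additional work in $\ev(Bstu)$ is to form $Ba$ and $Bab$ by (A4)
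and to invoke (A2), which costs nothing.

\item \emph{$Ms$ and $ss$.}
The parameter $n$ only decides whether a computation is aborted.
So there is at most one term $a$ that $\ev(s)$ returns for some value of $n$.
If there is one, we consider only $n \geq |a|$.

If $\ev(s)$ does not return, then neither do $\ev(Ms)$ and $\ev(ss)$, and
both cost $\cost_{n}(s)$.
If it returns $a$, then it costs $|a|$ by Lemma~\ref{lem:value}.
So $\ev(ss)$ pays $|a|$ for each of its two evaluations of $s$, while
$\ev(Ms)$ pays $|a|$ for its one evaluation of $s$ and $|a|$ in (A3).
Both then continue with $\ap(a,a)$. \qedhere
\end{enumerate}
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}[Imamura~\cite{Ima26a}]\label{thm:main}
If $Y$ is an $x$--free $BMI$--term and $r \geq 1$, then
\[
Yx \neqw x^{r}(Yx).
\]
In particular, no $BMI$--term is a fixed-point combinator for $\eqw$.
\end{thm}

\subsection{A finiteness lemma}

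\begin{lem}\label{lem:finite}
If $Y$ is $x$--free, then $\cost_{n}(Yx) \leq 1 + (1 + 2 + \dots + n)$ for
every $n \in \Nat$.
\end{lem}

\begin{proof}
The computation $\ev(Y)$ meets only $x$--free terms, so it costs $0$.
If it does not return, we are done.
If it returns $P$, then $\ev(x)$ pays $1$, and what remains is the
computation $\ap(P,x)$.
It suffices to show that the payments made there form a strictly increasing
sequence in $\{1,\dots,n\}$.

List the calls of $\ap$ in this computation in the order in which they start:
\[
\ap(a_{0},b_{0}) = \ap(P,x), \quad \ap(a_{1},b_{1}), \quad
\ap(a_{2},b_{2}), \quad \dots.
\]
Whenever the $i$th call has a successor in the list,
\[
b_{i+1} =
\begin{cases}
a_{i}b_{i} & \text{if the $i$th call falls under (A4)},\\
b_{i} & \text{otherwise}.
\end{cases}
\]
Indeed, (A2) and (A3) pass $b_{i}$ directly to the next call.
Clauses (A1) and (A4) return $b_{i}$ and $a_{i}b_{i}$, respectively, and a
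returned term is handed back unchanged until it becomes the argument $e$ of a
call $\ap(c,e)$ in (A2).
Consequently every $b_{i}$ ends in $x$, and
$1 = |b_{0}| \leq |b_{1}| \leq \cdots$.

Suppose that the $i$th call makes a payment in (A3).
Then the amount is $|b_{i}| \in \{1,\dots,n\}$, and the next call is
$\ap(b_{i},b_{i})$.
Write
\[
b_{i} = Bc_{1}(Bc_{2}(\cdots(Bc_{k}\,h)\cdots))
\]
with $k \geq 0$ as large as possible.
After $k$ uses of (A2), and before any further payment, the computation
reaches $\ap(h,b_{i})$.
The term $h$ is not of the form $Bcd$.
Like $b_{i}$, it ends in $x$, so it is neither $I$ nor $M$.
Hence (A4) applies and returns $hb_{i}$.
Every later payment is therefore at least $|hb_{i}| > |b_{i}|$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Yx \eqw x^{r}(Yx)$.
By Theorem~\ref{thm:invariance} and \eqref{eq:shift}, for large $n$,
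\[
\cost_{n}(Yx) = \cost_{n}(x^{r}(Yx)) = r + \cost_{n}(Yx).
\]
This is impossible, since $r \geq 1$ and $\cost_{n}(Yx)$ is finite by
Lemma~\ref{lem:finite}.
\end{proof}

A conversion between $BM$--terms is also a conversion between $BMI$--terms,
so the answer to Smullyan's question is contained in the theorem.

\begin{cor}
No $x$--free $BM$--term $Y$ satisfies $Yx \eqw x^{r}(Yx)$ for any $r \geq 1$.
\end{cor}

\section{Examples}\label{sec:examples}

The two examples below are not needed for the proof.
Their traces are computed in~\cite[Section~4]{Ima26a}.

\subsection{A fixed point of infinite cost}

Let $A := BxM$ and $F := MA$, so that $F \tow^{\ast} xF$.
For $n \geq 1$, the call $\ap(M,A)$ pays $1$ and calls $\ap(A,A)$, which
calls $\ap(M,A)$ again.
Thus $\cost_{n}(F) = \infty$, as Theorem~\ref{thm:invariance} and
\eqref{eq:shift} require.
The growth argument of Lemma~\ref{lem:finite} does not apply because $A$ ends
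in $M$ and not in $x$.

\subsection{A term attaining the bound}

Let $T := BM(B(BM)B)$, and put $A_{0} := BM(Bx)$ and $A_{k+1} := BxA_{k}$, so
that $|A_{k}| = k+1$.
The computation $\ev(Tx)$ pays $1$ and arrives at $\ap(M,A_{0})$.
For $k < n$, the call $\ap(M,A_{k})$ pays $k+1$ and leads through (A2) to
$\ap(Bx,A_{k})$, whose result $A_{k+1}$ is passed to $\ap(M,A_{k+1})$.
The call $\ap(M,A_{n})$ aborts.
Hence
\[
\cost_{n}(Tx) = 1 + (1 + 2 + \dots + n),
\]
and the bound of Lemma~\ref{lem:finite} is sharp for every $n$.

\section{Conclusion}\label{sec:conclusion}

Every fixed point of $x^{r}(-)$ with $r \geq 1$ has infinite cost for all
large $n$, whereas $Yx$ has finite cost for every $n$ when $Y$ is $x$--free.
This gives Imamura's theorem in full.

Theorem~\ref{thm:invariance} is a statement about weak equivalence only.
Whether the $\lambda$--terms $B$, $M$ and $I$ can be combined into a
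fixed-point combinator up to $\beta\eta$--equivalence is left open
in~\cite{Ima26a}, and the present argument does not decide it.

\begin{thebibliography}{EHK10}

\bibitem[EHK10]{EHK10}
J.~Endrullis, D.~Hendriks and J.~W.~Klop.
\newblock Modular construction of fixed point combinators and clocked B\"ohm
trees.
\newblock In \emph{Proceedings of LICS 2010}. arXiv:1002.2578.

\bibitem[Ima26a]{Ima26a}
T.~Imamura.
\newblock Bluebirds and mockingbirds cannot produce a fixed-point combinator.
\newblock arXiv:2609.21765, 2026.

\bibitem[Ima26b]{Ima26b}
T.~Imamura.
\newblock Fixed-point combinators in algebras of bluebirds and mockingbirds.
\newblock arXiv:2610.37108, 2026.
\newblock Also titled \emph{Finite $\mathbf{BM}$--algebras and fixed-point
combinators}.

\bibitem[McC60]{McC60}
J.~McCarthy.
\newblock Recursive functions of symbolic expressions and their computation
by machine, Part~I.
\newblock \emph{Communications of the ACM}, 3(4):184--195, 1960.

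\bibitem[MW91]{MW91}
W.~McCune and L.~Wos.
\newblock The absence and the presence of fixed point combinators.
\newblock \emph{Theoretical Computer Science}, 87(1):221--228, 1991.

\bibitem[Smu85]{Smu85}
R.~Smullyan.
\newblock \emph{To Mock a Mockingbird and Other Logic Puzzles}.
\newblock Knopf, 1985.

\bibitem[Sta93]{Sta93}
R.~Statman.
\newblock Some examples of non-existent combinators.
\newblock \emph{Theoretical Computer Science}, 121:441--448, 1993.

\bibitem[Sta11]{Sta11}
R.~Statman.
\newblock To type a mockingbird.
\newblock Unpublished manuscript, 2011.
\newblock \url{https://tlca.di.unito.it/PAPER/TypeMock.pdf}.

\bibitem[TLCA]{TLCA}
R.~Statman.
\newblock Problem \#4, TLCA List of Open Problems.
\newblock \url{https://tlca.di.unito.it/opltlca/}.

\end{thebibliography}

\end{document}
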